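\documentclass[11pt,leqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}

\title{Bounds for the remainder in Beurling's uniqueness problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beurling asked how closely the counting function $N(x)$ of a system of generalized integers, other than the ordinary one, can follow $x$. His conjecture that a remainder $o(\log x)$ is impossible was disproved by Pavlenkov (2026). We prove bounds in both directions. On the Riemann hypothesis, a proof of which has recently been announced, we construct for every $A>0$ a system other than the ordinary primes with $N(x)=Ax+O((\log x)^{0.8407})$. The proof combines a bound for a weighted sum over the zeros of $\zeta(s)$ with a count of integer points close to a curve. Unconditionally, we determine all systems with bounded remainder among those whose omitted rational primes have a convergent sum of reciprocals. The only such system of density $1$ is the system of ordinary primes. We do not determine the optimal exponent.
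\end{abstract}

\maketitle

\section{Introduction}

In 1937, Beurling \cite{Beu} introduced systems of generalized primes. A system $\cQ$ is a sequence of real numbers $1<q_1\le q_2\le\cdots$ tending to infinity. Its integers are the finite products $b=\prod q_j^{a_j}$, counted with multiplicity. We write
\begin{equation}
 N(x)=\sum_{b\le x}1
 \quad\text{and}\quad
 \zeta_{\cQ}(s)=\sum_b b^{-s}=\prod_j(1-q_j^{-s})^{-1}.
\end{equation}
The system has density $A>0$ if $N(x)\sim Ax$, and its remainder is then $E(x)=N(x)-Ax$. The ordinary primes have density $1$ and satisfy $|E(x)|<1$.

Beurling's problem is to decide how small the remainder of any other system of density $1$ can be. According to Erd\H{o}s \cite{Erd}, Beurling conjectured that only the ordinary primes satisfy
\begin{equation}\label{conj}
 N(x)=x+o(\log x).
\end{equation}
Olofsson \cite{Olo} showed that the remainder can be made smaller than any fixed multiple of $\log x$, and conjectured that this is best possible. Pavlenkov recently constructed other systems satisfying \eqref{conj}, first on Cram\'er's conjecture \cite{Pav1} and then unconditionally \cite{Pav2}. This leaves the questions of how far below $\log x$ one can go, and whether the remainder can be bounded.

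We shall work with two classes of systems. We call $\cQ$ a \emph{perturbation of the primes} if the rational primes which it omits satisfy
\begin{equation}\label{pert}
 \sum_{p\notin\cQ}\frac1p<\infty .
\end{equation}
Its remaining members may be arbitrary real numbers exceeding $1$, and may be repeated. We call $\cQ$ a \emph{root system} if, for some disjoint sets of primes $\cS$ and $\cR$, it arises from the ordinary primes by deleting each $p\in\cS$ and replacing each $p\in\cR$ by $p^{1/k_p}$, where $k_p\ge2$ is an integer. A root system is \emph{finite} if $\cS$ and $\cR$ are finite.

\subsection{Main theorems}
Our first result is an upper bound which holds for every density. Put
\begin{equation}\label{kappa}
 \kappa_0=\frac{\log 2}{\log\big((5+\sqrt{17})/4\big)}=0.84067\ldots .
\end{equation}

\begin{theorem}[Small remainders]\label{thm:upper}
Assume the Riemann hypothesis. Let $A>0$ and $\kappa>\kappa_0$. There is a root system, with $\cS$ finite, $\cR$ infinite and all $k_p=2$, such that
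\begin{equation}
 N(x)=Ax+O\big((\log x)^{\kappa}\big)\quad\text{for all } x\ge2 .
\end{equation}
This system is a perturbation of the primes, and its integers are distinct real numbers.
\end{theorem}

Our second result is unconditional. It settles the question of bounded remainders for perturbations of the primes.

\begin{theorem}[Bounded remainders]\label{thm:rigid}
Let $\cQ$ be a perturbation of the primes with density $A$.
\begin{itemize}
\item[(i)] If $\cQ$ is a finite root system, then $E(x)$ is bounded. Otherwise
\begin{equation}\label{msq}
 \lim_{X\to\infty}\frac1X\int_0^X E(x)^2\,dx=\infty .
\end{equation}
\item[(ii)] If $A$ is rational and $E(x)$ is bounded, then $\cQ$ consists of the ordinary primes with finitely many deleted. In particular, if $N(x)=x+O(1)$, then $\cQ$ is the system of ordinary primes.
\end{itemize}
\end{theorem}

\noindent{\bf Remarks on Theorems \ref{thm:upper} and \ref{thm:rigid}}
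\begin{enumerate}
\item[1.] The Riemann hypothesis enters only through Lemma \ref{lem:poor}. Alp\"oge \cite{Alp} announced a proof of it in November 2026, in the form of a Lean formalization; see \cite[Section 1]{Son} for an account. Granting that proof, Theorem \ref{thm:upper} is unconditional. We have not checked it, and so we retain the hypothesis in the statement.
\item[2.] The disproof of Beurling's conjecture by means of a rapidly growing sequence of primes, each found in a very short interval, is due to Pavlenkov \cite{Pav1,Pav2}. Our contribution in Theorem \ref{thm:upper} is the method of finding these primes (Proposition \ref{prop:step}) and the resulting exponent $\kappa_0$.
\item[3.] Hilberdink \cite{Hil} proved that a system with periodic remainder consists of all but finitely many ordinary primes. Lagarias \cite{Lag} classified the systems of distinct rational integers with bounded gaps. Rigidity results related to \eqref{conj} also appear in \cite{Pav2}. Theorem \ref{thm:rigid} assumes neither periodicity nor rationality, and it allows infinitely many primes to be removed and infinitely many real generators to be added.
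\item[4.] These theorems fall short of a full solution of Beurling's problem. We do not expect $\kappa_0$ to be optimal, and we are unable to remove the hypothesis \eqref{pert} from Theorem \ref{thm:rigid}.
\end{enumerate}

We now describe the ideas behind Theorem \ref{thm:upper}. Replacing $p$ by $\sqrt p$ multiplies the zeta function by $1+p^{-s/2}$. This at most doubles the supremum of $|E|$, and it adds
\begin{equation}\label{g}
 g(p)=\log\big(1+p^{-1/2}\big)
\end{equation}
to the logarithm of the density. Thus we must write a prescribed number as a very rapidly convergent series $\sum g(p_j)$. Suppose that the part still to be represented, which we call the \emph{residual}, has size $P^{-1/2}$. A prime taken from a suitable interval of length $P^\eta$ near $P$ reduces it to size $P^{-\theta/2}$, where $\theta=3-2\eta$. If this step can be repeated indefinitely, the remainder has exponent $\log2/\log\theta$.

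An exponent below $1$ requires $\eta<1/2$, and intervals this short are not known to contain primes even on the Riemann hypothesis. However, the explicit formula shows that there are at most $P^{1-2\eta+o(1)}$ disjoint exceptional intervals, so it is enough to have more well separated residuals than that. We retain the choices made at \emph{all} earlier steps and show that different sequences of choices rarely lead to nearly equal residuals.

\subsection{The expected size of the remainder}
Suppose that, for each $\eta>0$, all sufficiently large intervals $[t,t+t^\eta]$ contained primes. The construction would then give every exponent above $\log2/\log3=0.6309\ldots$. We expect this to be the limit for root systems of density $1$. There are about $P_1\cdots P_k$ ways to choose primes of sizes $P_1,\dots,P_k$, so the smallest residual should not be much below $(P_1\cdots P_k)^{-1}$. This restricts the growth rate of $\log P_k$ to $3$. The argument is only heuristic and is not used below.

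\subsection{Comparison with earlier results}
The following table lists remainders attained by systems of density $1$ other than the ordinary primes.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Author & Remainder & Hypothesis\\ \hline
Erd\H{o}s (1980) \cite{Erd} & $O(\log x)$ & none\\
Olofsson (2011) \cite{Olo} & $c\log x$, any fixed $c>0$ & none\\
Pavlenkov (2026) \cite{Pav1} & $o(\log x)$ & Cram\'er's conjecture\\
Pavlenkov (2026) \cite{Pav2} & $o(\log x)$ & none\\
Theorem \ref{thm:upper} & $O((\log x)^{0.8407})$ & Riemann hypothesis\\ \hline
\end{tabular}
\end{center}

The device of avoiding exceptional intervals by branching goes back to Matom\"aki's work on prime-representing functions \cite{Mat}. In its usual form, one compares the $P^{\eta-o(1)}$ choices made at a single step with the number of exceptional intervals at the next scale $P^\theta$. If there are $O(P^{\beta})$ exceptional intervals at scale $P$, this requires $\theta\beta<\eta$. Using all earlier choices relaxes the condition to $(\theta-1)\beta<\eta$. The next table shows the effect. Its exponents are computed here from these conditions and are not quoted from \cite{Pav2}.
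\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Input & Choices used & $\theta$ & $\log2/\log\theta$\\ \hline
J\"arviniemi \cite[Theorem 3.2]{Jar}: $\eta=0.45$, $\beta>0.18$ & one step & $2.1$ & $0.9342\ldots$\\
Riemann hypothesis: $\beta>1-2\eta$ & one step & $2.1861\ldots$ & $0.8862\ldots$\\
Riemann hypothesis: $\beta>1-2\eta$ & all steps & $2.2807\ldots$ & $0.8406\ldots$\\ \hline
\end{tabular}
\end{center}

\subsection{Key tools and lemmas}
Fix $\eta$ and $\theta$ with
\begin{equation}\label{eta}
 0.3596\ldots=\frac{7-\sqrt{17}}8<\eta\le0.36,\qquad \theta=3-2\eta .
\end{equation}
Then $2.28\le\theta<2.281$ and $4\eta^2-7\eta+2<0$. The last inequality allows us to fix $\alpha$ with
\begin{equation}\label{alpha}
 1-2\eta<\alpha<\frac{\eta}{\theta-1}.
\end{equation}
For a large real number $P$, called the \emph{scale}, put
\begin{equation}
 H=P^\eta,\qquad \Delta=P^{-1/2},\qquad \Delta'=P^{-\theta/2}=HP^{-3/2},\qquad \Delta''=P^{-\theta^2/2}.
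\end{equation}
We define $g(t)$ by \eqref{g} for all $t>0$, and for $\delta\in[\Delta,2\Delta]$ we set
\[
 I(\delta)=\{t>0:\ \Delta'\le\delta-g(t)\le2\Delta'\}.
\]
We have $g(t)\sim t^{-1/2}$ and $g'(t)=-1/(2t(\sqrt t+1))$. Every $t\in I(\delta)$ therefore satisfies $1/4-o(1)\le t/P\le1+o(1)$. Hence, for large $P$, the set $I(\delta)$ is an interval with
\begin{equation}\label{I}
 I(\delta)\subset[P/5,2P],\qquad \tfrac13\le P^{3/2}|g'(t)|\le5\ \text{ on } I(\delta),\qquad H/5\le|I(\delta)|\le3H .
\end{equation}

\noindent{\it Exceptional residuals.} We call $\delta$ \emph{rich} if $I(\delta)$ contains at least $H/(2000\log P)$ primes, and \emph{poor} otherwise.

\begin{lemma}\label{lem:poor}
Assume the Riemann hypothesis. For large $P$, the poor numbers in $[\Delta,2\Delta]$ can be covered by $O(P^{1-2\eta}(\log P)^2)$ intervals of length $\Delta'$.
\end{lemma}

\noindent{\it Collisions.} For $\delta,\tilde\delta\in[\Delta,2\Delta]$, let $Z(\delta,\tilde\delta)$ be the number of pairs of integers $n\in I(\delta)$, $m\in I(\tilde\delta)$ such that
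\[
 \big|(\delta-g(n))-(\tilde\delta-g(m))\big|\le\Delta''.
\]

\begin{lemma}\label{lem:curve}
For large $P$ we have $Z(\delta,\tilde\delta)\ll H$. If $\lambda=|\delta-\tilde\delta|/\Delta$ is positive, then also
\begin{equation}\label{Z}
 Z(\delta,\tilde\delta)\ll P^{0.03}+P^{-0.045}\lambda^{-1/2}.
\end{equation}
\end{lemma}

\subsection{Organization and notation}
Section \ref{sec:upper} deduces Theorem \ref{thm:upper} from Lemmas \ref{lem:poor} and \ref{lem:curve}, which are proved in Sections \ref{sec:zeros} and \ref{sec:curve}. Section \ref{sec:rigid} contains the proof of Theorem \ref{thm:rigid} and can be read independently.

The letter $p$ always denotes a rational prime, $\Lambda$ and $\mu$ are the ordinary von Mangoldt and M\"obius functions, and $e(x)=e^{2\pi ix}$. Implied constants may depend on $\eta$ and $\alpha$, but never on $P$. In estimates for a fixed system they may also depend on that system.

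\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

We record the available residuals by a probability measure. If $\nu$ is a finitely supported probability measure on $[\Delta,2\Delta]$, we write
\[
 C_\nu(\lambda)=(\nu\times\nu)\big\{(\delta,\tilde\delta):|\delta-\tilde\delta|\le\lambda\Delta\big\}.
\]

\begin{definition}
We say that $\nu$ is \emph{spread at scale $P$} if
\begin{equation}\label{spread}
 C_\nu(P^{\eta-1})\le P^{-\alpha}
 \quad\text{and}\quad
 C_\nu(P^{-0.15})\le P^{-0.14}.
\end{equation}
\end{definition}

Since $P^{\eta-1}\Delta=\Delta'$, the first condition concerns pairs at distance at most $\Delta'$. The next proposition shows that \eqref{spread} passes from one scale to the next.

\begin{proposition}\label{prop:step}
Assume the Riemann hypothesis, let $P$ be sufficiently large, and let $\nu$ be spread at scale $P$. Then there is a probability measure $\nu'$ on $[\Delta',2\Delta']$ which is spread at scale $P^\theta$ and is supported on numbers $\delta-g(p)$ with $\delta\in\operatorname{supp}\nu$.
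\end{proposition}

\begin{proof}
Cover $[\Delta,2\Delta]$ by consecutive half-open intervals $J_i$ of length $\Delta'$. By \eqref{spread},
\begin{equation}\label{l2}
 \sum_i\nu(J_i)^2\le P^{-\alpha}.
\end{equation}
By Lemma \ref{lem:poor}, only $O(P^{1-2\eta}(\log P)^2)$ of the $J_i$ contain a poor number. The Cauchy--Schwarz inequality gives
\[
 \nu(\{\delta \text{ poor}\})^2\ll P^{1-2\eta-\alpha}(\log P)^2 .
\]
This tends to zero by \eqref{alpha}, so the rich numbers have mass at least $1/2$. Choose $\delta$ at random according to $\nu$, conditioned on being rich, and then choose $p$ uniformly among the primes in $I(\delta)$. Let $\nu'$ be the distribution of $\delta-g(p)$. It is supported in $[\Delta',2\Delta']$, and we must verify \eqref{spread} at the scale $P'=P^\theta$.

We begin with the second condition. Fix a rich $\delta$ and an interval $J$ of length $2\lambda\Delta'$. By \eqref{I}, there are $O(\lambda H+1)$ integers $n\in I(\delta)$ with $\delta-g(n)\in J$. Hence
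\[
 C_{\nu'}(\lambda)\ll(\lambda+H^{-1})\log P .
\]
Take $\lambda=(P')^{-0.15}$. As $0.15\,\theta<\eta$, we have $\lambda\ge H^{-1}$, and so $C_{\nu'}(\lambda)\le(P')^{-0.14}$ for large $P$.

The first condition concerns pairs at distance at most $\Delta''$. Each pair $(\delta,p)$ is chosen with probability $O(\nu(\{\delta\})H^{-1}\log P)$. Therefore
\begin{equation}\label{next}
 C_{\nu'}\big((P')^{\eta-1}\big)\ll\frac{(\log P)^2}{H^2}\iint Z(\delta,\tilde\delta)\,d\nu(\delta)\,d\nu(\tilde\delta).
\end{equation}
To bound the integral we need to control $C_\nu$ between the two points in \eqref{spread}. Let $P^{\eta-1}\le\lambda\le P^{-0.15}$ and $K=\lceil\lambda P^{1-\eta}\rceil$. By \eqref{l2},
\[
 C_\nu(\lambda)\le\sum_{|i-j|\le K}\nu(J_i)\nu(J_j)\le(2K+1)P^{-\alpha}\ll\lambda P^{1-\eta-\alpha}\le\lambda P^{0.36},
\]
since $1-\eta-\alpha<\eta$. By monotonicity we also have $C_\nu(\lambda)\le P^{-0.14}$. The geometric mean of the two bounds is
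\begin{equation}\label{mid}
 C_\nu(\lambda)\ll\lambda^{1/2}P^{0.11}\qquad(P^{\eta-1}\le\lambda\le P^{-0.15}).
\end{equation}

Now write $\lambda=|\delta-\tilde\delta|/\Delta$. We split the range $P^{\eta-1}<\lambda\le P^{-0.15}$ dyadically and apply \eqref{mid}, and we use $\lambda^{-1/2}\le P^{0.075}$ for larger $\lambda$. This gives
\[
 \iint_{\lambda>P^{\eta-1}}\lambda^{-1/2}\,d\nu\,d\nu\ll P^{0.11}\log P .
\]
We apply \eqref{Z} when $\lambda>P^{\eta-1}$, and the bound $Z\ll H$ otherwise. It follows that
\[
 \iint Z\,d\nu\,d\nu\ll P^{\eta-\alpha}+P^{0.03}+P^{0.065}\log P\ll P^{\eta-\alpha},
\]
because $\eta-\alpha>\eta(1-1/1.28)>0.078$. Thus \eqref{next} is $O(P^{-\eta-\alpha}(\log P)^2)$. By \eqref{alpha} we have $\eta+\alpha>\theta\alpha$, so this is at most $(P')^{-\alpha}$ for large $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
As $\eta$ decreases to $(7-\sqrt{17})/8$, the number $\theta$ increases to $(5+\sqrt{17})/4$. We may therefore choose $\eta$ in \eqref{eta} so that $\log2/\log\theta\le\kappa$.

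\emph{The initial segment.} Choose a finite set of primes $\cS$ with
\[
 a=\prod_{p\in\cS}\Big(1-\frac1p\Big)<A,
\]
and let $z$ be large and greater than every member of $\cS$. The series $\sum g(p)$ diverges. Let $\cF$ be the longest initial run of the primes exceeding $z$ for which
\[
 \delta_0=\log(A/a)-\sum_{p\in\cF}g(p)
\]
is positive. If $p^*$ is the first prime exceeding $z$ which is not in $\cF$, then $0<\delta_0\le g(p^*)<g(z)$. Put
\[
 P_1=25\delta_0^{-2},\qquad P_{j+1}=P_j^\theta,\qquad \Delta_j=P_j^{-1/2},
\]
so that $\delta_0=5\Delta_1$. By increasing $z$ we can make $P_1$ as large as we wish.

\emph{The infinite sequence.} Call a sequence of primes $p_0,\dots,p_{k-1}$ \emph{admissible} if
\begin{equation}\label{adm}
 \delta_j:=\delta_0-\sum_{i<j}g(p_i)\in[\Delta_j,2\Delta_j]\qquad(1\le j\le k).
\end{equation}
A single prime $p_0$ is admissible exactly when $3\Delta_1\le g(p_0)\le4\Delta_1$. This defines an interval with endpoints asymptotic to $P_1/16$ and $P_1/9$, which contains $\gg P_1/\log P_1$ primes. The corresponding values of $\delta_1$ are spaced $\gg\Delta_1/P_1$ apart. The uniform measure $\nu_1$ on them therefore satisfies $C_{\nu_1}(\lambda)\ll\lambda\log P_1$ for $\lambda\ge1/P_1$. Since $\alpha<1-\eta$, it is spread at scale $P_1$.

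Repeated application of Proposition \ref{prop:step} gives, for every $k$, a measure which is spread at scale $P_k$ and is supported on values $\delta_k$ of admissible sequences. In particular there are admissible sequences of every length. There are finitely many choices for $p_0$, and each admissible sequence has finitely many admissible extensions by one term. By K\"onig's lemma there is an infinite sequence $p_0,p_1,\dots$ satisfying \eqref{adm} for all $j\ge1$.

We have $g(p_0)<\delta_0\le g(p^*)$. For $j\ge0$ we also have
\[
 g(p_j)=\delta_j-\delta_{j+1}>\delta_{j+1}>g(p_{j+1}).
\]
Hence $p^*<p_0<p_1<\cdots$. Put $\cR=\cF\cup\{p_0,p_1,\dots\}$. This set is disjoint from $\cS$, and since $\delta_j\to0$ we have
\begin{equation}\label{dens}
 a\prod_{p\in\cR}\big(1+p^{-1/2}\big)=A .
\end{equation}

\emph{The remainder.} Let $\cQ$ be the root system defined by $\cS$ and $\cR$, with all $k_p=2$. It satisfies \eqref{pert} by \eqref{dens}. Its integers are the numbers $n\sqrt d$, where the positive integer $n$ has no prime factor in $\cS$ and $d$ is a squarefree product of primes in $\cR$. Each of these numbers occurs exactly once.

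Write the number of such $n\le t$ as $at+\varphi(t)$. Inclusion--exclusion gives $|\varphi(t)|\le2^{|\cS|}$. We also have $|\varphi(t)|\le t$, because both the count and $at$ lie in $[0,t]$. By \eqref{dens},
\[
 N(x)-Ax=\sum_d\varphi\big(x/\sqrt d\big).
\]
Suppose that $P_k^{1/2}\le x<P_{k+1}^{1/2}$ with $k\ge1$. There are $2^{|\cF|+k+1}$ values of $d$ composed of primes in $\cF\cup\{p_0,\dots,p_k\}$, and they contribute $O(2^k)$. The sum of $d^{-1/2}$ over all other $d$ equals $(A/a)(1-e^{-\delta_{k+1}})$. Their contribution is thus at most
\[
 \frac{A}{a}\,x\,\delta_{k+1}\le\frac{2A}{a}\,x\,\Delta_{k+1}\le\frac{2A}{a}
\]
in absolute value. Finally, $\log x\ge\frac12\theta^{k-1}\log P_1$, so $2^k\ll(\log x)^{\log2/\log\theta}$. The range $2\le x<P_1^{1/2}$ only affects the implied constant.
\end{proof}

\section{Bounding the exceptional set by a weighted zero sum}\label{sec:zeros}

In this section we prove Lemma \ref{lem:poor}. The argument is a smoothed form of Selberg's mean square estimate \cite{Sel}.

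\begin{proof}[Proof of Lemma \ref{lem:poor}]
Fix a smooth function $w$ supported in $[0,1]$, with $0\le w\le2$ and $\int w=1$. Put $T=40P/H$ and
\[
 \Psi(x)=\sum_n\Lambda(n)\,w\Big(T\log\frac nx\Big),\qquad
 W(s)=\frac1T\int_0^1w(v)e^{sv/T}\,dv .
\]
Then $W$ is the Mellin transform of $u\mapsto w(T\log u)$. The trivial bound and two integrations by parts give
\begin{equation}\label{W}
 W(s)\ll\min\big(T^{-1},T|s|^{-2}\big)\qquad(-\tfrac12\le\operatorname{Re}s\le2).
\end{equation}
We apply Mellin inversion and move the contour to $\operatorname{Re}s=-\frac12$, where $\zeta'/\zeta(s)\ll\log(|s|+2)$. For $P/5\le x\le2P$ this yields the explicit formula
\begin{equation}\label{explicit}
 \Psi(x)=W(1)x-\sum_\rho W(\rho)x^\rho+O(1),
\end{equation}
where $\rho=\frac12+i\gamma$ runs over the non-trivial zeros of $\zeta(s)$.

Substitute $x=Pe^u$, and majorize the indicator function of $[-2,2]$ by $e^{4-u^2}$. Since there are $O(\log(|t|+2))$ zeros with $|\gamma-t|\le1$, we obtain
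\[
 \int_{P/5}^{2P}\Big|\sum_\rho W(\rho)x^\rho\Big|^2dx
 \ll P^2\sum_{\rho,\rho'}|W(\rho)W(\rho')|e^{-(\gamma-\gamma')^2/4}
 \ll P^2\sum_\rho|W(\rho)|^2\log|\gamma| .
\]
By \eqref{W}, the weighted zero sum on the right is
\[
 \ll\frac1{T^2}\sum_{|\gamma|\le T}\log|\gamma|+T^2\sum_{|\gamma|>T}\frac{\log|\gamma|}{\gamma^4}\ll\frac{(\log T)^2}{T}.
\]
Consequently
\begin{equation}\label{meansq}
 \int_{P/5}^{2P}\Big|\sum_\rho W(\rho)x^\rho\Big|^2dx\ll PH(\log P)^2 .
\end{equation}

Now let $\delta$ be poor, and let $x$ lie in the initial subinterval of $I(\delta)$ of length $H/10$. The sum $\Psi(x)$ is supported on $[x,xe^{1/T}]$. This interval has length at most $4P/T=H/10$, so it lies in $I(\delta)$ by \eqref{I}. For each $k\ge2$ it contains at most one $k$th power, so proper prime powers contribute $O((\log P)^2)$. Hence
\[
 \Psi(x)\le\frac{2H\log(2P)}{2000\log P}+O\big((\log P)^2\big)\le\frac H{400},
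 \qquad\text{while}\qquad W(1)x\ge\frac xT\ge\frac H{200}.
\]
By \eqref{explicit}, the interval $I(\delta)$ contributes $\gg H^3$ to the integral in \eqref{meansq}.

Take a maximal set of poor numbers whose mutual distances exceed $\Delta'$. Their intervals $I(\delta)$ are disjoint, so by \eqref{meansq} the set has $O(PH^{-2}(\log P)^2)$ members. Every poor number lies within $\Delta'$ of one of them, and the lemma follows.
\end{proof}

\section{Counting collisions}\label{sec:curve}

The pairs counted by $Z(\delta,\tilde\delta)$ are integer points very close to a curve. We count them by the three-point determinant method, which goes back to Jarn\'{\i}k \cite{Jk}; see also \cite{Hux}.

\begin{proof}[Proof of Lemma \ref{lem:curve}]
Define a bijection $f:I(\delta)\to I(\tilde\delta)$ by
\begin{equation}\label{f}
 \tilde\delta-g(f(t))=\delta-g(t).
\end{equation}
If $(n,m)$ is counted by $Z(\delta,\tilde\delta)$, then $|g(m)-g(f(n))|\le\Delta''$. By \eqref{I} and the inequality $\theta^2\ge5.1984$,
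\begin{equation}\label{eps}
 |m-f(n)|\le\varepsilon:=3P^{3/2}\Delta''\ll P^{-1.09}.
\end{equation}
Thus $n$ determines $m$, and $Z(\delta,\tilde\delta)\ll H$.

Now suppose that $\lambda>0$, and note that $\lambda\le1$. Put $h(t)=-1/g'(t)=2t(\sqrt t+1)$, so that $h'(t)=3\sqrt t+2$. Differentiating \eqref{f} twice, we find that
\[
 f'(t)=\frac{h(f(t))}{h(t)}\asymp1,\qquad
 f''(t)=\frac{3f'(t)\big(\sqrt{f(t)}-\sqrt t\big)}{h(t)} .
\]
Equation \eqref{f} also gives $f(t)^{-1/2}-t^{-1/2}=(e^{\tilde\delta-\delta}-1)(1+t^{-1/2})$. Hence $|\sqrt{f(t)}-\sqrt t|\asymp\lambda P^{1/2}$, and
\begin{equation}\label{fpp}
 |f''(t)|\asymp\lambda/P\qquad(t\in I(\delta)).
\end{equation}

Let $(n_i,m_i)$ be three of the pairs, with $n_1<n_2<n_3$, and consider the integer
\[
 D=(m_3-m_2)(n_2-n_1)-(m_2-m_1)(n_3-n_2).
\]
By \eqref{eps} and the mean value theorem for divided differences, there is a point $\xi\in I(\delta)$ such that
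\begin{equation}\label{det}
 \big|D-\tfrac12f''(\xi)(n_2-n_1)(n_3-n_2)(n_3-n_1)\big|\le2\varepsilon(n_3-n_1).
\end{equation}
The right side is at most $6\varepsilon H=o(1)$. By \eqref{fpp}, there is a constant $c>0$ such that $n_3-n_1\le c(P/\lambda)^{1/3}$ forces $|D|<1$, and hence $D=0$. In that case \eqref{fpp} and \eqref{det} give
\begin{equation}\label{close}
 (n_2-n_1)(n_3-n_2)\ll\varepsilon P/\lambda .
\end{equation}

Suppose that an interval of length $c(P/\lambda)^{1/3}$ contains $k\ge3$ of the values $n$. Applying \eqref{close} to the first, a middle one and the last shows that $k^2\ll\varepsilon P/\lambda$. We cover $I(\delta)$ by such intervals and use $H\le P^{1/3+0.03}$ to obtain
\[
 Z(\delta,\tilde\delta)\ll\big(1+P^{0.03}\lambda^{1/3}\big)\big(1+P^{-0.045}\lambda^{-1/2}\big).
\]
The second factor is at most $2$ if $\lambda\ge P^{-0.09}$, and the first is at most $2$ otherwise. This proves \eqref{Z}.
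\end{proof}

\section{Proof of Theorem \ref{thm:rigid}: Bounded remainders}\label{sec:rigid}

Let $\cM$ be the set of rational primes missing from $\cQ$. Let $\cU$ be the multiset which remains when we remove from $\cQ$ one copy of each rational prime occurring in it. No member of $\cU$ lies in $\cM$. For $s>1$ we have $\zeta_\cQ(s)=\zeta(s)F(s)$, where
\begin{equation}\label{F}
 F(s)=\prod_{p\in\cM}(1-p^{-s})\prod_{q\in\cU}(1-q^{-s})^{-1}=\sum_dc(d)d^{-s}.
\end{equation}
Here $c$ is an integer-valued function on $(0,\infty)$ with $c(1)=1$. It is supported in $[1,\infty)$ and is non-zero at only finitely many points of each bounded interval.

Let $s\to1^+$. Then $F(s)\to A$, while the first product in \eqref{F} has a positive limit by \eqref{pert}. By monotone convergence, the second product converges at $s=1$. It follows that
\begin{equation}\label{abs}
 \sum_d\frac{|c(d)|}d<\infty\quad\text{and}\quad\sum_d\frac{c(d)}d=A .
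\end{equation}

The first step recovers $c$ from the Fourier coefficients of $E$. The inversion is the one which underlies Davenport's identities for series of fractional parts \cite{Dav}.

\begin{proposition}\label{prop:finite}
If \eqref{msq} fails, then $c$ has finite support.
\end{proposition}

\begin{proof}
For $y>0$ put $B(y)=\sum_{k\ge1}c(ky)/k$. This series converges absolutely by \eqref{abs}. Since $\zeta_\cQ=\zeta F$, we have
\[
 \frac1X\sum_{b\le X}e(b/y)=\sum_dc(d)\,\frac1X\sum_{n\le X/d}e(nd/y).
\]
The factor multiplying $c(d)$ has absolute value at most $1/d$. As $X\to\infty$, it tends to $1/d$ if $d/y$ is an integer, and to $0$ otherwise. By dominated convergence the left side tends to $B(y)/y$. Integration by parts gives
\[
 \int_0^XE(x)e(x/y)\,dx=\frac y{2\pi i}\Big(E(X)e(X/y)-\sum_{b\le X}e(b/y)+A\int_0^Xe(x/y)\,dx\Big).
\]
Since $E(X)=o(X)$, we conclude that
\[
 \lim_{X\to\infty}\frac1X\int_0^XE(x)e(x/y)\,dx=-\frac{B(y)}{2\pi i}.
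\]
For distinct $y_1,\dots,y_m>0$, it follows on expanding the square that
\[
 0\le\frac1X\int_0^X\Big|E(x)+\sum_{j=1}^m\frac{B(y_j)}{2\pi i}e(-x/y_j)\Big|^2dx
 =\frac1X\int_0^XE(x)^2\,dx-\frac1{4\pi^2}\sum_{j=1}^mB(y_j)^2+o(1).
\]
If \eqref{msq} fails, then the mean square of $E$ has a finite lower limit, and so
\begin{equation}\label{bessel}
 \sum_{y>0}B(y)^2<\infty .
\end{equation}

Let $\Pi$ be the product of the primes up to $z$. Then
\[
 \sum_{k\mid\Pi}\frac{\mu(k)}kB(ky)=\sum_{(n,\Pi)=1}\frac{c(ny)}n ,
\]
and by \eqref{abs} the right side tends to $c(y)$ as $z\to\infty$. The Cauchy--Schwarz inequality now gives
\[
 c(y)^2\le\zeta(2)\sum_{y'\ge y}B(y')^2 .
\]
By \eqref{bessel} this is less than $1$ for all large $y$. As $c(y)$ is an integer, it vanishes for all large $y$.
\end{proof}

\begin{proposition}\label{prop:root}
If $c$ has finite support, then $\cQ$ is a finite root system.
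\end{proposition}

\begin{proof}
We first show that $\cM$ is finite. Let $\Gamma$ be the multiplicative group generated by the support of $c$. For large $s$, expanding $\log(1+(F(s)-1))$ shows that $\log F(s)$ is a Dirichlet series supported on $\Gamma$. On the other hand, \eqref{F} gives
\[
 \log F(s)=\sum_{u>1}r(u)\sum_{k\ge1}\frac{u^{-ks}}k ,
\]
where $r(u)=-1$ for $u\in\cM$, and otherwise $r(u)$ is the multiplicity of $u$ in $\cU$. Suppose that some $u\notin\Gamma$ has $r(u)\ne0$, and take the least such $u$. For $k\ge2$, the number $u^{1/k}$ is smaller than $u$ and is not in $\Gamma$, so $r(u^{1/k})=0$. The coefficient of $u^{-s}$ in $\log F(s)$ is then $r(u)\ne0$, a contradiction. Hence $\cM\subset\Gamma$. The primes are multiplicatively independent and $\Gamma$ is finitely generated, so $\cM$ is finite.

Next, we have
\[
 \prod_{q\in\cU}(1-q^{-s})^{-1}=F(s)\prod_{p\in\cM}(1-p^{-s})^{-1}.
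\]
The coefficients of the right side up to $x$ have sum $O((\log x)^{|\cM|})$. If $\cU$ has at least $m$ members, the corresponding sum on the left is $\gg(\log x)^m$. Thus $\cU$ is finite, and
\begin{equation}\label{entire}
 F(s)\prod_{q\in\cU}(1-q^{-s})=\prod_{p\in\cM}(1-p^{-s})
\end{equation}
is an identity between entire functions.

Let $q\in\cU$. The left side of \eqref{entire} vanishes at $s=2\pi i/\log q$, so $q=p^{1/k}$ for some $p\in\cM$ and some positive integer $k$. We have $k\ge2$ because $q\notin\cM$. The zeros of the right side other than $s=0$ are simple, since $\log p/\log p'$ is irrational for distinct primes $p,p'$. If two members $p^{1/k}$ and $p^{1/k'}$ of $\cU$, possibly equal, came from the same prime $p$, then the left side would have a multiple zero at $2\pi ikk'/\log p$. Therefore each $p\in\cM$ is either deleted or replaced by a single root.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
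(i) For a finite root system,
\[
 F(s)=\prod_{p\in\cS}(1-p^{-s})\prod_{p\in\cR}\big(1+p^{-s/k_p}+\cdots+p^{-(k_p-1)s/k_p}\big)
\]
is a finite sum. Hence $E(x)=\sum_dc(d)(\lfloor x/d\rfloor-x/d)$ is bounded. For every other perturbation of the primes, \eqref{msq} follows from Propositions \ref{prop:finite} and \ref{prop:root}.

(ii) By part (i), $\cQ$ is a finite root system. Its density is
\[
 A=\frac1V\prod_{p\in\cS\cup\cR}\Big(1-\frac1p\Big),\qquad\text{where}\quad V=\prod_{p\in\cR}\big(1-p^{-1/k_p}\big).
\]
Since $A$ is rational, so is $V$. Suppose that $\cR$ is not empty. Then some automorphism $\tau$ of $\overline{\mathbb Q}$ moves at least one of the irrational numbers $p^{-1/k_p}$. It multiplies each of them by a root of unity. For $0<t<1$ and $|\omega|=1$ we have $|1-\omega t|\ge1-t$, with equality only if $\omega=1$. Hence $|\tau(V)|>V$, which is impossible for rational $V$. Thus $\cR$ is empty and $A=\prod_{p\in\cS}(1-1/p)$. If $A=1$, then $\cS$ is empty as well.
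\end{proof}

\section{Concluding remarks}

The exponent $\kappa_0$ is determined by \eqref{alpha}. The upper bound there reflects the total supply of residuals: at scale $P$, the earlier steps provide about $P^{\eta/\theta+\eta/\theta^2+\cdots}=P^{\eta/(\theta-1)}$ of them. Proposition \ref{prop:step} shows that collisions cost no power of $P$. A further improvement along these lines would therefore need information about primes in short intervals beyond Lemma \ref{lem:poor}.

In Theorem \ref{thm:rigid}, the hypothesis \eqref{pert} is used only to obtain \eqref{abs}. We do not know whether $N(x)=x+O(1)$ characterizes the ordinary primes among all systems.

\begin{thebibliography}{99}

\bibitem{Alp} L. Alp\"oge, Note announcing a proof of the Riemann hypothesis, 20 November 2026, \url{https://alpo.ge/remark.pdf}.

\bibitem{Beu} A. Beurling, Analyse de la loi asymptotique de la distribution des nombres premiers g\'en\'eralis\'es. I, \emph{Acta Math.} 68 (1937), 255--291.

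\bibitem{Dav} H. Davenport, On some infinite series involving arithmetical functions, \emph{Quart. J. Math. Oxford} 8 (1937), 8--13.

\bibitem{Erd} P. Erd\H{o}s, A survey of problems in combinatorial number theory, \emph{Ann. Discrete Math.} 6 (1980), 89--115.

\bibitem{Hil} T. Hilberdink, Generalised prime systems with periodic integer counting function, \emph{Acta Arith.} 152 (2012), 217--241.

\bibitem{Hux} M. N. Huxley, \emph{Area, Lattice Points, and Exponential Sums}, Oxford University Press, 1996.

\bibitem{Jk} V. Jarn\'{\i}k, \"Uber die Gitterpunkte auf konvexen Kurven, \emph{Math. Z.} 24 (1926), 500--518.

\bibitem{Jar} O. J\"arviniemi, On large differences between consecutive primes, arXiv:2212.10965.

\bibitem{Lag} J. C. Lagarias, Beurling generalized integers with the Delone property, \emph{Forum Math.} 11 (1999), 295--312.

\bibitem{Mat} K. Matom\"aki, Prime-representing functions, \emph{Acta Math. Hungar.} 128 (2010), 307--314.

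\bibitem{Olo} R. Olofsson, Properties of the Beurling generalized primes, \emph{J. Number Theory} 131 (2011), 45--58.

\bibitem{Pav1} V. Pavlenkov, Cram\'er's conjecture and Beurling's conjecture are incompatible, arXiv:2611.36417.

\bibitem{Pav2} V. Pavlenkov, Beurling's uniqueness conjecture: when it fails and when it holds, arXiv:2611.37453.

\bibitem{Sel} A. Selberg, On the normal density of primes in small intervals, and the difference between consecutive primes, \emph{Arch. Math. Naturvid.} 47 (1943), 87--105.

\bibitem{Son} K. Sono, Criteria for the quasi-Riemann hypothesis for automorphic $L$-functions, arXiv:2612.41354.

\end{thebibliography}

\end{document}
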